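# Gauged Gaussian fermionic PEPS converge to the ground-state energy at every coupling: a $2+1d$ $\mathbb Z_2$ proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauged Gaussian fermionic projected entangled pair states (GGFPEPS) are gauge invariant trial states whose amplitudes are Pfaffians. For the pure $\mathbb Z_2$ theory in $2+1$ dimensions they contain the ground states of the two extreme coupling limits, but near the phase transition their accuracy is known only numerically. We prove that they converge at every coupling. On an $L\times L$ torus, a translation and rotation invariant GGFPEPS with $\exp[\mathrm{polylog}(L/\varepsilon)]$ virtual fermions per leg has a total energy within $\varepsilon$ of the ground-state energy. For an error $\varepsilon$ per site, one size-independent tensor with $\exp[\mathrm{polylog}(1/\varepsilon)]$ modes suffices. Both bounds are uniform in the coupling, include the critical point, and assume neither a gap nor an area law.

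## I. Introduction

A tensor network is useful as a variational family if it approximates the states of interest and can also be evaluated. For projected entangled pair states (PEPS), approximation theorems are available under an area law [1], under a spectral gap [2], and for certain critical free-fermion states [3]. Evaluation is a separate difficulty, since contracting a general PEPS is #P-hard [4].

Lattice gauge theories add the requirement of a local symmetry. They are a natural target for Hamiltonian methods, because Euclidean Monte Carlo has a sign problem in many of them. Gauged Gaussian fermionic PEPS (GGFPEPS) [5] build in the symmetry, and their amplitude in a fixed gauge field is a Pfaffian. With $F$ virtual fermions per leg, an amplitude therefore costs a time polynomial in $F$ and the volume, which permits variational Monte Carlo [6–8]. The price is that the tensors are Gaussian, so approximation theorems for general PEPS do not apply to them.

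The standard test case is the pure $\mathbb Z_2$ theory in $2+1d$. Emonts, Kelman, Borla, Moroz, Gazit and Zohar [9] showed that $F=2$ contains the ground states at zero and infinite coupling, and found good energies in between on lattices up to $6\times6$. Itou and Okubo [10] extended the numerical study of $F=2$ to $L=34$ and to infinite volume, and showed that $F=1$ already contains a toric code state. Roose and Zohar [11] represented lattice gauge theory ground states exactly by gauged PEPS with non-Gaussian bonds, which gives up the single Pfaffian. We know of no previous bound on the number of Gaussian modes needed for a prescribed accuracy near the transition.

In this work we prove a quasi-polynomial bound for all couplings, within the ansatz of Ref. [9]. The proof has two steps. First, virtual fermions can carry out any computation on the plaquette fluxes that needs little memory. Second, an accurate wave function of the gauge theory can be computed with polylogarithmic memory.

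Section II fixes the model, and Sec. III describes the first step. Section IV gives the computation, Sec. V derives the two convergence theorems, and Sec. VI discusses their scope. The longer proofs are in the appendices.

## II. Physical System

Each link $\ell$ of a periodic $L\times L$ lattice, $L\ge2$, carries anticommuting Pauli operators $P_\ell$ and $Q_\ell$. With $B_p=\prod_{\ell\in p}Q_\ell$, the Hamiltonian is

$$H=\lambda\sum_\ell(1-P_\ell)+\frac1\lambda\sum_p(1-B_p),\qquad\lambda>0. \tag{1}$$

We write $E_0=E_0(L)\ge0$ for its lowest eigenvalue. The norms of the two terms add up to at most $E_{\max}=4\lambda L^2+2L^2/\lambda$. Numerically, the transition lies at $\lambda\simeq0.573$ (see [10]).

A configuration $\mathcal Q$ of eigenvalues $Q_\ell=\pm1$ defines a flux pattern $S=\{p:B_p=-1\}$. The size $|S|$ is even, and every even set arises from equally many configurations. By the Perron–Frobenius theorem, the ground state is unique and positive in the $Q$ basis. It is therefore invariant under all link flips that preserve $S$. In particular it is gauge invariant and depends only on $S$.

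On functions of $S$, the Hamiltonian acts as its Wegner dual [12],

$$H=H_E+H_B,\qquad H_E=\lambda\sum_{\langle pq\rangle}(1-\sigma_p\sigma_q),\qquad H_B=\frac2\lambda|S|, \tag{2}$$

where $\sigma_p$ toggles the flux on $p$ and there is one pair $\langle pq\rangle$ per link.

Allowing odd $S$ in Eq. (2) does not change $E_0$. Indeed, in the eigenbasis of the $\sigma_p$, which we call the $\sigma$ basis, Perron–Frobenius again gives a unique positive ground state. The parity $(-1)^{|S|}$ permutes that basis, so this state is even.

We denote by $\Gamma$ the $4L^2$ combinations of a translation and a rotation by a multiple of $\pi/2$.

## III. Construction of an ansatz state

We use the states of Ref. [9]. A site has $F$ fermionic modes on each of its legs $r,u,l,d$, with creation operators collectively called $c^\dagger_\alpha(\mathbf x)$. The wave function is

$$\psi(\mathcal Q)=\langle\Omega|\prod_{\mathbf x,i}w^\dagger(\mathbf x,i)\;\mathcal U_{\mathcal Q}\prod_{\mathbf x}e^{T_{\alpha\beta}c_\alpha^\dagger(\mathbf x)c_\beta^\dagger(\mathbf x)}|\Omega\rangle . \tag{3}$$

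Here $|\Omega\rangle$ is the Fock vacuum, and $\mathcal U_{\mathcal Q}$ multiplies each $r^\dagger$ and $u^\dagger$ by the value of $Q$ on its link. The bonds are

$$w(\mathbf x,1)=e^{W_{\alpha\beta}l^\dagger_\alpha(\mathbf x+\hat{\mathbf e}_1)r^\dagger_\beta(\mathbf x)},\qquad w(\mathbf x,2)=e^{\eta^2W_{\alpha\beta}d^\dagger_\alpha(\mathbf x+\hat{\mathbf e}_2)u^\dagger_\beta(\mathbf x)},$$

with $\eta=e^{i\pi/4}$. We take $F$ even and let $W$ be the direct sum of $F/2$ copies of the Pauli matrix $\sigma_x$.

Let $R$ be $\eta$ times the permutation $r\to u\to l\to d\to r$, acting without mixing flavors. The bonds are covariant under this rotation. We call $T$ *symmetric under the lattice group* if it is the same on all sites and $R^TTR=T$.

To describe what such tensors can do, we use *branching programs*. A branching program is a finite directed acyclic graph with a root. Each inner node is labelled by a plaquette $p$ and has two outgoing arrows, one for each value of $B_p$. Each leaf is labelled by a real number. Starting at the root and following the arrows selected by $S$ leads to a leaf, whose label is the output $\varphi(S)$.

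**Statement 1.** *Let $\varphi$ be a branching program with $K$ nodes that reads only plaquettes within distance $d\ge1$ of the origin. There is a $T$, symmetric under the lattice group and with $F=O(Kd)$, such that on every torus*

$$\psi(\mathcal Q)=\prod_{g\in\Gamma}\varphi(gS). \tag{4}$$

The proof, in Appendix A, adapts Valiant's determinant construction [13] to gauged nearest-neighbor hopping.

Now consider a deterministic procedure that reads fluxes, may consult a fixed table of any size, and keeps $s$ bits of working memory. Its memory states, together with a step counter, form a branching program with $2^{O(s)}$ nodes. So the number of modes is controlled by the *memory* needed to compute a wave function. Storing the whole pattern $S$ gives $F=2^{O(L^2)}$, and our task is to do much better.

## IV. The Algorithm

Fix $0<\varepsilon\le1/16$ and put $N=L/\varepsilon$. In this section we assume $N^{-3}\le\lambda\le N^3$. The remaining couplings are treated in Sec. V. All implied constants are absolute.

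### A. Monomer–dimer formulation

A matching $M$ of a graph is a set of edges with no common vertices. The uncovered vertices are its monomers. For edge weights $w_e$ and monomer weight $h$, define

$$Z_h=\sum_M h^{\#\text{monomers}}\prod_{e\in M}w_e ,$$

and let $\mu_h$ be the corresponding probability distribution.

**Statement 2.** *There are a $\Gamma$-invariant wave function $\chi\ge0$ supported on even $S$, a constant $\kappa>0$, an integer $n\le N^{O(1)}$ and a graph $G$ with the following properties. The graph has at most $n$ vertices and at most $n$ edges, weights $1\le w_e\le n$, and a distinguished vertex for each plaquette. Let $G_S$ be $G$ with the distinguished vertices of $S$ deleted, and let $\chi_h(S)=\kappa Z_h(G_S)$. Then, for $0\le h\le1/3$,*

$$\langle H\rangle_\chi\le E_0+\frac\varepsilon2,\qquad\chi_h(S)\ge\chi(S),\qquad\|\chi_h\|\le e^{4nh}\|\chi\| . \tag{5}$$

This is shown in Appendix B. We are free to enlarge $n$, and we take $n\ge\max\{1000,(14E_{\max}/\varepsilon)^2\}$, which is still polynomial in $N$. It remains to compute $Z_h(G_S)$ at $h=n^{-2}$.

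This can be done in polynomial time [14], and reductions of this kind give polynomial-time algorithms for quantum ferromagnets [15]. Those algorithms store an entire configuration, which in Statement 1 would cost exponentially many modes. The parallel algorithms of Refs. [16, 17] are stated for a fixed dimer activity, whereas ours grows with $n$. We therefore prove what we need from the beginning.

### B. Sampling matchings

Set

$$\Lambda=2\ln n,\qquad\theta=\frac1{2048\Lambda}.$$

We define a Markov chain for $\mu_h$ that is driven by samples at the slightly larger monomer weight $he^\theta$.

Given the current matching $M$, draw an independent $X\sim\mu_{he^\theta}$, and mark each vertex independently with probability $1-e^{-\theta}$. The symmetric difference $M\oplus X$ consists of alternating cycles and paths. Each end of a path is a monomer of exactly one of the two matchings. Now make one of two moves.

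* **Refresh** (probability $1/5$). Output $M$ on each path that has a marked end which is a monomer of $X$. Output $X$ everywhere else.
* **Exchange** (probability $4/5$). Start from $M$, and independently switch each path with a marked end to its $X$ edges. The switch is made with probability $e^{-2\theta}$ if both ends are monomers of $X$, and with probability $1$ otherwise.

Write $\mathsf P$ for the transition matrix and $D$ for relative entropy.

**Statement 3.** *On any graph with at most $n$ vertices and positive weights, $\mu_h$ is stationary for $\mathsf P$, and every distribution $\nu$ satisfies*

$$D(\nu\mathsf P\|\mu_h)\le\frac9{10}D(\nu\|\mu_h)+\frac1n . \tag{6}$$

The proof is in Appendix C.

On $G_S$, for $n^{-2}\le h\le n^3$, every starting point has $D=O(n\ln n)$. After $t_0=O(\ln n)$ steps we thus have $D\le1/8$, and Pinsker's inequality gives a total variation distance of at most $1/4$. Consequently $\mathsf P^i$ shrinks the distance between any two distributions by a factor

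$$c(i)\le2^{-\lfloor i/t_0\rfloor}\le2\zeta^{2i},\qquad\zeta=2^{-1/(2t_0)}.$$

We supply the samples $X$ recursively. A random matching $\mathrm{Sample}(h,r)$ is defined as follows.

1. If $h\ge2n$, make $r$ trials, each of which selects every edge independently with odds $w_e/h^2$. Return the first trial that is a matching, or the empty matching if there is none.
2. If $h<2n$ and $r=0$, return the empty matching.
3. Otherwise apply one step of the chain to independent matchings $M=\mathrm{Sample}(h,r-1)$ and $X=\mathrm{Sample}(he^\theta,r-1)$.

Let $e_j(r)$ be the largest total variation error when $j$ multiplications by $e^\theta$ are needed to bring $h$ to at least $2n$. In case 1, a successful trial has exactly the law $\mu_h$, and a trial fails with probability at most $\sum_ew_e/h^2\le1/4$. Hence $e_0(r)\le\zeta^r$.

For $j\ge1$, the error introduced by each imperfect $X$ is damped by the later steps, so

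$$e_j(r)\le c(r)+\sum_{i=0}^{r-1}c(i)\,e_{j-1}(r-1-i).$$

Since $1-\zeta\ge1/(4t_0)$ and $\zeta\ge1/2$, induction on $j$ gives $e_j(r)\le(20t_0)^j\zeta^r$. Only $j=O(\ln^2n)$ levels occur. All errors are therefore at most $n^{-4}$ for some

$$r=O(\ln^3n\,\ln\ln n). \tag{7}$$

### C. Computing the partition function

Let $V_S$ be the vertex set of $G_S$, and put $y(u)=\ln Z_{e^u}-|V_S|u$. Then $y'(u)=-2\,\mathbb E_{\mu_{e^u}}|M|$. This derivative is monotone because $y$ is convex. Also $0\le y(3\ln n)\le\sum_ew_e/n^6\le n^{-4}$.

Divide $[-2\ln n,3\ln n]$ into $n^7$ equal intervals, and draw an independent $M_i=\mathrm{Sample}(e^{u_i},r)$ at the left end $u_i$ of each. We estimate $\ln Z_{n^{-2}}(G_S)$ by

$$-2|V_S|\ln n+\frac{10\ln n}{n^7}\sum_i|M_i| . \tag{8}$$

The cutoff, the Riemann sum and the sampling error together give a bias of at most $n^{-4}+5n^{-6}\ln n+5n^{-3}\ln n<1/(2n)$. By Hoeffding's inequality, a fluctuation larger than $1/(2n)$ has probability at most

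$$2\exp\!\left[-\frac{n^3}{50\ln^2n}\right]\le2^{-n-1}.$$

All random choices can be made on $G$ before $S$ is known, and then restricted to $G_S$. For the exchange move we attach a coin to every vertex, and each path uses the coin at its first end in a fixed ordering.

There are at most $2^n$ patterns $S$. With probability at least $1/2$, one table of random choices therefore works for all of them. We fix such a table, as in Adleman's argument [18]. Exponentiating Eq. (8) and multiplying by $\kappa$ now defines a deterministic function $\tilde\chi$ with

$$e^{-1/n}\chi_h(S)\le\tilde\chi(S)\le e^{1/n}\chi_h(S)\qquad\text{for all }S,\quad h=n^{-2}. \tag{9}$$

### D. The memory needed

The calls made by $\mathrm{Sample}(h,r)$ form a binary tree of depth at most $r$. We never store a matching. We only answer the query "which vertex, if any, is matched to $v$ at this node of the tree?"

At an inner node, we walk from $v$ along $M\oplus X$ in both directions, querying the two children, until the walk ends or closes. The answer is determined by the partners of $v$ in $M$ and $X$, the two ends of the path and the table. This needs a bounded number of vertex labels, hence $O(\ln n)$ bits.

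At a leaf, we test which tabulated trial is the first to give a matching of $G_S$. This reads $S$ and also needs $O(\ln n)$ bits.

Only one branch of the tree is active at a time. The value $\tilde\chi(S)$ is a function of the two integers $|S|$ and $\sum_i|M_i|$, which take $O(\ln n)$ bits. The total memory is therefore

$$O(r\ln n)=O(\ln^4N\,\ln\ln N). \tag{10}$$

## V. Results

For a sufficiently large absolute constant $C$, define

$$\mathcal F(x)=\exp\left[C(\ln x)^4\ln\ln x\right].$$

**Theorem 1.** *For all $L\ge2$, $\lambda>0$ and $0<\varepsilon\le1/16$, there is a $T$, symmetric under the lattice group and with $F\le\mathcal F(L/\varepsilon)$, whose state (3) is nonzero and satisfies*

$$\frac{\langle\psi|H|\psi\rangle}{\langle\psi|\psi\rangle}\le E_0+\varepsilon .$$

*Proof.* The program $\varphi=1$ gives the electric vacuum, with energy $L^2/\lambda$. The program that returns $1$ if the plaquette at the origin has no flux, and $0$ otherwise, gives the toric code state, with energy $2\lambda L^2$. Since $E_0\ge0$, these settle $\lambda>N^3$ and $\lambda<N^{-3}$.

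For the other couplings, apply Statement 1 to $\varphi=\tilde\chi^{1/(4L^2)}$. Taking the root changes only the leaf labels, so Eq. (10) gives $F\le\mathcal F(N)$.

By Eq. (4), $\psi$ is the geometric mean of $\tilde\chi$ over $\Gamma$. Since $\chi$ is $\Gamma$-invariant, Eqs. (5) and (9) give $\psi(S)\ge e^{-1/n}\chi(S)$. Bounding the geometric mean by the arithmetic mean gives

$$\|\psi\|\le e^{1/n}\|\chi_h\|\le e^{5/n}\|\chi\| .$$

The normalized overlap of $\psi$ and $\chi$ is thus at least $e^{-6/n}$. Their energies differ by at most

$$2E_{\max}\sqrt{1-e^{-12/n}}\le\frac{7E_{\max}}{\sqrt n}\le\frac\varepsilon2 .$$

The first inequality in Eq. (5) completes the proof. ∎

The error in Theorem 1 refers to the total energy, so it also controls the state. Let $\Delta$ be the gap of Eq. (2) among even, $\Gamma$-invariant functions. The infidelity of $\psi$ with the ground state is at most $\varepsilon/\Delta$. Wherever $\Delta$ is at least an inverse power of $L$, as is expected even at the transition, quasi-polynomially many modes give a vanishing infidelity. We do not prove a bound on $\Delta$, and neither theorem needs one.

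If only the energy density is wanted, the tensor need not depend on the system size.

**Theorem 2.** *For all $\lambda>0$ and $0<\varepsilon\le1/16$, there are an integer $b=O(\varepsilon^{-2})$ and a single $T$, symmetric under the lattice group and with $F\le\mathcal F(1/\varepsilon)$, such that for every $L$ divisible by $2b$ the state (3) is nonzero and*

$$\frac1{L^2}\frac{\langle\psi|H|\psi\rangle}{\langle\psi|\psi\rangle}\le\frac{E_0(L)}{L^2}+\varepsilon .$$

Appendix D derives this from Theorem 1. For comparison, at fixed $\lambda$, tabulating the ground state of a block of side $O(1/\varepsilon)$ would need $F=2^{O(1/\varepsilon^2)}$. The general PEPS construction of Ref. [1] assumes an area law and has a bond dimension exponential in $1/\varepsilon$. In Theorem 2, the number of parameters and the cost of an amplitude are both quasi-polynomial in $1/\varepsilon$.

## VI. Summary and Conclusions

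We have shown that the GGFPEPS of Ref. [9] reach the ground-state energy of the $2+1d$ $\mathbb Z_2$ theory to any accuracy with quasi-polynomially many virtual fermions. The bound is the same in both phases and at the critical point. For this model, non-Gaussian bonds and superpositions of Gaussian networks are therefore not needed for convergence in energy.

The theorems concern the expressive power of the ansatz. The constants are far too large for direct numerical use, and the quantity that we bound is $F$, not the nominal bond dimension $2^F$. We have not shown that gradient descent finds these tensors, or that Metropolis sampling of them mixes quickly. It remains open whether polynomially many modes suffice at the critical point. The proof also relies on the duality (2), so other gauge groups, three space dimensions and dynamical matter will need further ideas.

## Appendix A: Parametrization

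Here we prove Statement 1.

### 1. Wires

Call the pair of flavors $(2j-1,2j)$ the *wire* $j$, and assign to it a lattice direction $\mathbf e_j$. Let $a_j^\dagger(\mathbf x)$ create flavor $2j-1$ on the leg pointing along $\mathbf e_j$. Let $b_j^\dagger(\mathbf x)$ create flavor $2j$ on the opposite leg.

After absorbing $\mathcal U_{\mathcal Q}$, the exponent of the bra in Eq. (3) contains these modes only through the terms

$$\kappa_j\,Q(\mathbf x,\mathbf e_j)\,a_j(\mathbf x)\,b_j(\mathbf x+\mathbf e_j).$$

The phase $\kappa_j$ depends only on $\mathbf e_j$. For arbitrary coefficients $k_{ij}$, let $T^{(0)}$ be the antisymmetric matrix with site operator

$$\exp\Big[-\sum_{ij}\kappa_i^{-1}k_{ij}\,b_i^\dagger(\mathbf x)a_j^\dagger(\mathbf x)\Big].$$

The Gaussian overlap formula reads

$$\langle\Omega|e^{\mathsf X_{\mu\nu}a_\mu b_\nu}\,e^{\mathsf Y_{\nu\mu}b^\dagger_\nu a^\dagger_\mu}|\Omega\rangle=\det(1+\mathsf X\mathsf Y).$$

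It gives the amplitude $\psi^{(0)}(\mathcal Q)=\det(1-\mathcal K)$, where the only nonzero entries of $\mathcal K$ are

$$\mathcal K_{(i,\mathbf x),(j,\mathbf x+\mathbf e_i)}=Q(\mathbf x,\mathbf e_i)\,k_{ij}.$$

Regard $\mathcal K$ as a weighted directed graph. The determinant is then a sum over collections of disjoint cycles, with each cycle contributing minus its weight.

### 2. Encoding the program

A closed lattice walk, based at a site that we call its *anchor*, is encoded by one new wire for each step, with $k_{ij}=1$ for consecutive steps. Traversing it produces its Wilson loop. To *join* one walk to another with coefficient $k$ means to add $k$ to the entry from the last wire of the first to the first wire of the second.

A *blank* walk goes one step out and back, and has weight $1$. A *lasso* goes to a plaquette $p$, circles it and returns by the same route. It has weight $B_p$ and length $O(d)$.

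Give every node of the program a blank walk. Give every inner node also a lasso around the plaquette that it reads. Add one more blank walk, the *start*. Join them as follows.

* Join the start to each walk of the root, with coefficient $1$.
* For the arrow $B_p=\pm1$ of an inner node, join its blank walk to each walk of the successor with coefficient $1/2$. Join its lasso to the same walks with coefficient $\pm1/2$.
* Join a leaf with label $\varphi_0$ to the start, with coefficient $1-\varphi_0$.

This uses $O(Kd)$ wires and does not depend on $L$.

Each wire lies at a fixed displacement from the anchor, and every join preserves the anchor. So $\mathcal K$ splits into $L^2$ blocks, one per anchor. The program is acyclic, so every cycle within a block passes through the start. No two such cycles are disjoint, and the determinant of the block is one minus the sum of the cycle weights.

Summing over the two walks of an inner node gives the factor $(1\pm B_p)/2$ for its two arrows. Only the route actually taken by the program survives, and the block contributes $1-(1-\varphi)=\varphi$. Hence $\psi^{(0)}$ is the product of $\varphi$ over all translations.

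### 3. Rotational invariance

Set $T=\sum_{k=0}^3(R^k)^TT^{(0)}R^k$. Since $R^4=-1$, we have $R^TTR=T$.

The matrix $T^{(0)}$ uses each flavor on only one leg. Its four rotated copies therefore act on disjoint modes, and the bonds pair modes only within a copy. The amplitude factorizes into four terms. By covariance of the bonds, these are the values of $\psi^{(0)}$ on the four rotated configurations. This proves Eq. (4).

## Appendix B: From the ground state to matchings

Here we prove Statement 2.

### 1. Imaginary-time evolution

For $\tau E_{\max}\le1/4$, define a Hermitian operator $H_\tau$ by

$$e^{-\tau H_\tau}=e^{-\tau H_B/2}e^{-\tau H_E}e^{-\tau H_B/2}.$$

The right side equals $1-\tau H+O(\tau^2E_{\max}^2)$ in norm. Taking the logarithm gives $\|H_\tau-H\|=O(\tau E_{\max}^2)$.

With $t=\tanh\tau\lambda$, put

$$|\chi\rangle=\Big[e^{-\tau H_B/2}\prod_{\langle pq\rangle}(1+t\sigma_p\sigma_q)\,e^{-\tau H_B/2}\Big]^{n_\tau}|S=\emptyset\rangle . \tag{B1}$$

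This vector is nonnegative, even and $\Gamma$-invariant. It is proportional to $e^{-\beta H_\tau}|\emptyset\rangle$ with $\beta=n_\tau\tau$.

In the $\sigma$ basis, $e^{-\tau H_\tau}$ has positive entries and $|\emptyset\rangle$ is the uniform vector. The ground state of $H_\tau$ is positive in this basis, so its squared overlap with $|\emptyset\rangle$ is at least $2^{-L^2}$.

Let $E_\tau$ be its energy, and put $f(\beta)=\ln\|e^{-\beta(H_\tau-E_\tau)}|\emptyset\rangle\|^2$. This function is convex, with $f(0)=0$ and $f\ge-L^2\ln2$. Therefore

$$\langle H_\tau\rangle_\chi-E_\tau=-\tfrac12f'(\beta)\le-\frac{f(\beta)}{2\beta}\le\frac{L^2}\beta .$$

It follows that $\langle H\rangle_\chi-E_0\le L^2/\beta+O(\tau E_{\max}^2)$. This is at most $\varepsilon/2$ for suitable $1/\tau$ and $n_\tau$ polynomial in $N$.

### 2. The graph

Order the factors $1+t\sigma_p\sigma_q$ in Eq. (B1). Draw a world line for each plaquette, and a rung between the lines $p$ and $q$ for each factor. The resulting graph has $4n_\tau L^2$ trivalent vertices, and each line has a dangling initial and final segment.

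Give the rungs the weight $x_e=t$. Give a segment the weight $x_e=e^{-j\tau/\lambda}$ if it crosses $j\in\{0,1,2\}$ factors $e^{-\tau H_B/2}$. Expanding Eq. (B1) expresses $\chi(S)$ as the sum of $\prod_{e\in\mathcal E}x_e$ over edge sets $\mathcal E$ that

* have even degree at every trivalent vertex,
* contain no initial segment, and
* contain exactly the final segments of the plaquettes in $S$.

Following Fisher [19], replace each trivalent vertex by a triangle of unit-weight edges, with one old edge attached to each corner. Give each old edge the weight $w_e=1/x_e$, and close each dangling segment with a pendant vertex. This is $G$. Its distinguished vertices are the final pendant ones. Its size and weights are polynomial in $N$, and we let $n$ bound them.

To a matching of $G_S$, associate the set $\mathcal E$ of old edges that it does not use, including the deleted ones. In a perfect matching, each triangle has one or three matched old edges, and these determine its interior. Perfect matchings therefore correspond one to one to the sets listed above. Thus $\chi=\chi_0\le\chi_h$, with $\kappa=\prod_ex_e$.

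### 3. The effect of monomers

A triangle meeting $0,1,2,3$ edges of $\mathcal E$ has total interior weight $1$, $h$, $1+h^2$, $3h+h^3$ respectively. This is at most $1+h^2$ for even degree and at most $3h(1+h^2)$ for odd degree. A violated condition at the end of a world line has weight at most $h$.

Hence $\chi_h\le(1+h^2)^n\chi'$ entrywise. Here $\chi'$ is obtained from Eq. (B1) by inserting a factor $1+3h\sigma_p$ at each trivalent vertex and at both ends of each world line. There are at most $n$ insertions.

Now evaluate $\|\chi'\|^2$ in the $\sigma$ basis. All the original factors have nonnegative entries there, and the inserted ones are diagonal with entries in $[0,1+3h]$. So $\|\chi'\|\le(1+3h)^n\|\chi\|$, which gives the last inequality in Eq. (5).

## Appendix C: Contraction of the relative entropy

Here we prove Statement 3. Exchanging alternating paths between two matchings is a classical device [14, 20, 21]. Following the entropy through successive conditionings is in the spirit of localization schemes [22].

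Write $\mu=\mu_h$ and $\mu'=\mu_{he^\theta}$, and let $M\sim\nu$ and $X\sim\mu'$ be independent.

### 1. Probing a vertex

We allow graphs in which monomers are forbidden at some vertices, provided that an admissible matching exists. *Probing* a vertex $v$ has one of three kinds of outcome $\omega$.

1. The vertex $v$ is a monomer of both matchings. We delete it.
2. The vertex $v$ is covered in both matchings. We forbid a monomer there.
3. The vertex $v$ is the end of a path of $M\oplus X$. We reveal the path, including which edges belong to $M$, and delete its vertices.

Probing a deleted vertex does nothing.

Let $\bar\omega$ be $\omega$ with the two matchings interchanged. The outcome $\omega$ is a product event $\{M\in C_\omega,\ X\in C_{\bar\omega}\}$, and these events partition all pairs of matchings. We keep only the outcomes for which both sets are nonempty.

After a probe, $M$ and $X$ are still independent. Moreover, conditioning a monomer–dimer distribution on either $C_\omega$ or $C_{\bar\omega}$ gives the monomer–dimer distribution of the same reduced graph.

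Define

$$m(\omega)=\mu(C_\omega)\mu(C_{\bar\omega}),\qquad a(\omega)=\frac{\nu(C_\omega)}{\mu(C_\omega)},\qquad\rho(\omega)=\frac{\mu'(C_{\bar\omega})}{\mu(C_{\bar\omega})},$$

and $\bar a(\omega)=a(\bar\omega)$. The actual law of the outcome is $ma\rho$. Each of $m$, $ma$, $m\bar a$, $ma\bar a$ and $m\rho$ is also a probability distribution, because it is the law of the outcome for some pair of independent matchings.

We use three quantities, with sums running over $\omega$:

$$I_v=\sum ma\rho\ln a,\qquad J_v=\sum ma\rho\,(\ln a-\ln\rho-\Lambda)_+,\qquad H_v=\sum m(\sqrt a-1)^2 .$$

The first is the information that the probe reveals about $\nu$, and the second is its part from very large likelihood ratios. We will see that the refresh move contracts when $J_v$ is small, and the exchange move contracts when it is large.

### 2. A Hellinger bound

We claim that

$$\sum_vH_v\le32\,D(\nu\|\mu). \tag{C1}$$

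Put $x=\sqrt a$ and $y=\sqrt{\bar a}$. The normalizations above give

$$\sum m(xy-1)^2=2-2\sum mxy=\sum m(x-y)^2 .$$

Since $\sqrt{xy}$ lies between $x$ and $y$, we have $|x-1|\le|x-y|+|xy-1|$. Thus $H_v\le4\sum m(x-y)^2$.

Consider a pair of matchings with law $\nu\otimes\mu$, and let $U$ be their union as a multiset. Given $U$, each path or cycle can be divided between the two matchings in two ways. Under $\mu\otimes\mu$ these choices are independent fair bits. Under $\nu\otimes\mu$, let $\pi_\gamma$ be the conditional probability of one of the choices for the path $\gamma$.

The chain rule, superadditivity of relative entropy with respect to a product distribution, and Pinsker's inequality give

$$D(\nu\|\mu)\ge\tfrac12\,\mathbb E\sum_\gamma(2\pi_\gamma-1)^2 .$$

Under $\nu\otimes\mu$, the probabilities of $\omega$ and $\bar\omega$ are $mx^2$ and $my^2$. The function $(\sqrt p-\sqrt q)^2$ is jointly convex, so conditioning on $U$ gives

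$$\sum m(x-y)^2\le\mathbb E\sum_{\gamma\text{ ending at }v}2\left(\sqrt{\pi_\gamma}-\sqrt{1-\pi_\gamma}\right)^2\le\mathbb E\sum_{\gamma\text{ ending at }v}2(2\pi_\gamma-1)^2 .$$

Each path has two ends. The sum of the right side over $v$ is therefore at most $8D(\nu\|\mu)$, which proves Eq. (C1).

### 3. Changing the monomer weight

Next we show that

$$\sum m\rho^k\le6,\qquad k=1+\frac1{2\theta}. \tag{C2}$$

The Heilmann–Lieb theorem [23] states that, for nonnegative edge weights, the monomer–dimer partition function is nonzero whenever all vertex monomer weights have positive real part. By Hurwitz's theorem, it stays nonzero when some of those weights are set to zero, provided that an admissible matching exists. Thus

$$\rho_z(\omega)=\mu_z(C_{\bar\omega})/\mu(C_{\bar\omega})$$

is analytic and nonzero for $\operatorname{Re}z>0$.

Write $z=he^u$. The ratio $\mu_z(C_\omega)/\mu_z(C_{\bar\omega})$ is a constant times $z^{j(\omega)}$, with $j(\omega)\in\{0,\pm2\}$. Since the outcomes partition all pairs,

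$$1=\sum_\omega\mu_{z^*}(C_\omega)\,\mu_z(C_{\bar\omega})=\sum m\,|\rho_z|^2e^{ju^*}.$$

For $|u|=1/2$ we have $\operatorname{Re}e^{ju^*}\ge e^{-1}\cos1>1/6$. Hence $\sum m|\rho_z|^2\le6$ on this circle.

The function $\ln|\rho_z|$ is harmonic in $u$ and vanishes at $u=0$, so its mean over the circle is zero. In the Poisson formula for its value at $u=\theta$, we may therefore subtract from the kernel its minimum, $(1-2\theta)/(1+2\theta)$. What remains is a positive measure of mass $2/k$.

This gives $k\ln\rho=\int\ln|\rho_z|^2\,d\pi$, for a probability measure $\pi$ on the circle that does not depend on $\omega$. By Jensen's inequality, $\rho^k\le\int|\rho_z|^2d\pi$. Summing against $m$ proves Eq. (C2).

### 4. The information in one probe

We claim that

$$I_v\le2J_v+32\Lambda H_v+n^{-2}. \tag{C3}$$

Write $I_v=\sum m\rho\,\Phi(a)$ with $\Phi(a)=a\ln a-a+1$. For $a\le4$, the bound $\ln\sqrt a\le\sqrt a-1$ gives $\Phi(a)\le5(\sqrt a-1)^2$. For $a\ge4$, we have $\Phi(a)\le a\ln a\le4(\sqrt a-1)^2\ln a$.

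Put $\Lambda'=\Lambda+(\ln\rho)_+$ and divide the outcomes into three classes.

* If $\ln a\ge2\Lambda'$, then $\Phi(a)\le a\ln a\le2a(\ln a-\ln\rho-\Lambda)_+$. These outcomes contribute at most $2J_v$.
* If $\ln a<2\Lambda'$ and $\rho\le2$, then $\ln a\le4\Lambda$, so $\rho\,\Phi(a)\le32\Lambda(\sqrt a-1)^2$. These contribute at most $32\Lambda H_v$.
* If $\ln a<2\Lambda'$ and $\rho>2$, then $\Phi(a)\le\max(1,a^2)\le e^{4\Lambda}\rho^4$. By Eq. (C2), these contribute at most $6e^{4\Lambda}2^{5-k}$. This is less than $n^{-2}$ because $k>1024\Lambda$.

### 5. One exchange

After a probe, the exchange move makes a decision $o\in\{\text{keep},\text{switch}\}$ with probability $s(o|\omega)$. It thereby places the output in $C_\omega$ or in $C_{\bar\omega}$, respectively. Call this set $C(\omega,o)$. If $\omega=\bar\omega$, we count the decision as a switch. Then $s(\text{switch}|\omega)\ge1/2$ in all cases.

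Call a distribution $q(\omega,o)$ *neutral* if

$$\sum_{\omega,o}q(\omega,o)\,\mu(\,\cdot\,|\,C(\omega,o))=\mu .$$

We need two examples.

* The distribution $q_1=m\rho s$ is neutral. The switching probability equals $\min\{1,\rho(\bar\omega)/\rho(\omega)\}$, so switching preserves $m\rho$ by detailed balance. The sum above is then the first marginal of $\mu\otimes\mu'$.
* The distribution $q_2$ that draws $\omega$ from $ma$ and always switches is neutral. The sum above is then the second marginal of $\nu\otimes\mu$.

Hence $q=(1-n^{-2})q_1+n^{-2}q_2$ is neutral too.

The ratio of the actual law $ma\rho s$ to $q$ is always at most $a/(1-n^{-2})$. For a switch it is also at most $n^2\rho=e^\Lambda\rho$. Using the smaller of the two bounds gives

$$D(ma\rho s\,\|\,q)\le I_v-\tfrac12J_v+2n^{-2}. \tag{C4}$$

### 6. A full step

Let $V$ be the vertex set, and put $D_0=D(\nu\|\mu)$. Generate the marks by drawing a Poisson number, of mean $\theta|V|$, of independent uniform vertices $v_1,v_2,\dots$, and probe these in order. At each probe, apply the preceding subsections to the current reduced graph and the current conditional law of $M$.

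Put $I=\mathbb E\sum_iI_{v_i}$ and $J=\mathbb E\sum_iJ_{v_i}$. Then $I$ is the relative entropy between the laws of the whole record of probes for $M\sim\nu$ and for $M\sim\mu$. By the chain rule,

$$D_0=I+\mathbb E\,D(\nu_{\rm fin}\|\mu_{\rm fin}), \tag{C5}$$

where $\nu_{\rm fin}$ and $\mu_{\rm fin}$ are the conditional laws after the last probe. For the same reason, the expected conditional relative entropy before any given probe is at most $D_0$.

Each $v_i$ is uniform and independent of the earlier record, so Eq. (C1) gives $\mathbb EH_{v_i}\le32D_0/|V|$. Summing Eq. (C3) over the probes yields

$$I\le2J+1024\Lambda\theta D_0+\frac\theta n=2J+\frac{D_0}2+\frac\theta n . \tag{C6}$$

*The refresh move.* Let $V_0$ be the set of marked monomers of $X$. An unmarked monomer has weight $he^\theta\cdot e^{-\theta}=h$. So, given $V_0$, the matching $X$ has the law $\mu$ conditioned on all vertices of $V_0$ being monomers.

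Let $V_1$ consist of $V_0$ and the vertices of the paths that start there. Given $M$, $V_0$ and these paths, the restriction of $X$ to the complement of $V_1$ has the monomer–dimer law of weight $h$ on that subgraph.

The output is therefore obtained from $(V_1,M|_{V_1})$ by a random completion that does not depend on $\nu$. For $\nu=\mu$, this completion is the conditional law of the rest of $M$, so the output has law $\mu$. Since $(V_1,M|_{V_1})$ is a function of the record, data processing gives

$$D(\nu_{\rm refresh}\|\mu)\le I . \tag{C7}$$

*The exchange move.* Compare the actual process with a reference process that chooses the probed vertices in the same way. The reference draws each $(\omega,o)$ from the neutral distribution $q$, using $q_1$ after records that the actual process cannot produce. It completes the matching at the end with $\mu_{\rm fin}$.

By neutrality and induction on the number of remaining probes, the reference output has law $\mu$. The same argument with $q_1$ throughout shows that the exchange move preserves $\mu$. The chain rule and data processing, together with Eqs. (C4) and (C5), give

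$$D(\nu_{\rm exchange}\|\mu)\le\Big(I-\frac J2+\frac{2\theta}n\Big)+(D_0-I)=D_0-\frac J2+\frac{2\theta}n . \tag{C8}$$

Finally, mix the two moves with weights $1/5$ and $4/5$. By convexity and Eqs. (C6)–(C8),

$$D(\nu\mathsf P\|\mu)\le\frac15\Big(2J+\frac{D_0}2\Big)+\frac45\Big(D_0-\frac J2\Big)+\frac{2\theta}n\le\frac9{10}D_0+\frac1n ,$$

which is Eq. (6).

## Appendix D: A size-independent tensor

Here we prove Theorem 2. If $\lambda<\varepsilon/2$ or $\lambda>1/\varepsilon$, one of the two extreme states in the proof of Theorem 1 already has an energy density of at most $\varepsilon$. We may therefore assume $\lambda+1/\lambda\le3/\varepsilon$.

Take $b\ge5$ and label the plaquettes by coordinates modulo $b$. The *frame* is the following partial flux pattern. Plaquettes with a coordinate equal to $0$ carry flux. All other plaquettes with a coordinate equal to $\pm1$ carry none. This leaves a free $(b-3)\times(b-3)$ interior in each block.

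In a pattern that agrees with a translate of the frame, every $b\times b$ square has exactly one row and one column that are full of flux. Any such square therefore determines the translate.

Let $f$ be the wave function of Theorem 1 for the torus of side $b-3$ and accuracy $1/16$, extended by zero to odd patterns. It can be computed with $O(\ln^4b\,\ln\ln b)$ bits, since the geometric mean only requires adding the integer counters of Eq. (8) over the lattice group.

Define a program $\varphi$ that inspects the $2b\times2b$ window around the origin.

* If the window agrees with no translate of the frame, it returns $0$.
* If the window agrees with one, and the plaquette at the origin is a crossing of a full row and a full column, it returns $f^{1/4}$, evaluated on the interior of the block to the upper right.
* Otherwise it returns $1$.

Statement 1 turns $\varphi$ into a tensor that does not depend on $L$, with $\ln F=O(\ln^4b\,\ln\ln b)$.

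Let $L$ be divisible by $2b$. Neighboring windows share a $b\times b$ square. The product of $\varphi$ over translations therefore vanishes unless one translate of the frame holds on the whole torus. Both $f$ and the family of frames are invariant under rotations, so the four rotated factors in Eq. (4) are equal.

Thus $\psi$ is the sum of the $b^2$ translates of one product state, which has the frame fixed and $f$ in each interior. Its total flux is even, because the number of blocks is even. The translates are nonnegative and have disjoint supports, and the off-diagonal elements of $H$ are nonpositive. So the energy of $\psi$ is at most that of the product state.

Every local term of Eq. (2) is nonnegative. The terms inside an interior make up the Hamiltonian of the small torus without its $2(b-3)$ wrap-around links. Each block has $O(b)$ further terms, each of norm at most $2(\lambda+1/\lambda)$. Hence

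$$\langle H\rangle_\psi\le\frac{L^2}{b^2}\Big[E_0(b-3)+\frac1{16}+O\big((\lambda+1/\lambda)\,b\big)\Big].$$

Conversely, drop all terms that do not lie inside an interior. By Sec. II, $E_0(b-3)$ is the minimum over both parities, so

$$E_0(L)\ge\frac{L^2}{b^2}\big[E_0(b-3)-4\lambda b\big].$$

The error per site is therefore $O((\lambda+1/\lambda)/b)$, which is at most $\varepsilon$ for a suitable $b=O(\varepsilon^{-2})$. For this $b$ we have $F\le\mathcal F(1/\varepsilon)$, which completes the proof.
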